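# The SP-ranks of integral extensions of a Dedekind domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Dedekind domain $D$ we determine which ordinals are SP-ranks of almost Dedekind domains integral over $D$. The rank above each maximal ideal of $D$ is a countable successor ordinal, regardless of the size of the field extension. Unless $D$ is a henselian discrete valuation ring, these local ranks can be prescribed arbitrarily and simultaneously. Hence the SP-rank never exceeds $\omega_1$, and $\omega_1$ occurs exactly when $D$ has uncountably many maximal ideals. Over $\mathbb Z_{(p)}$ we also classify the possible maximal spectra together with their chains of critical sets.

## 1. Introduction

A domain $A$ is *almost Dedekind* if $A_M$ is a discrete valuation ring (DVR) for every maximal ideal $M$. Fields are not counted as Dedekind or almost Dedekind domains, and "prime" means maximal ideal.

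A prime of $A$ is *critical* if it contains no nonzero finitely generated radical ideal. There are no critical primes exactly when every ideal is a product of radical ideals [O]. Spirito [S1] iterated this notion. Put $\operatorname{Crit}^0(A)=\operatorname{Max}(A)$, take intersections at limit ordinals, and set
$$T_\alpha=\bigcap_{M\in\operatorname{Crit}^\alpha(A)}A_M,\qquad \operatorname{Crit}^{\alpha+1}(A)=\{M\in\operatorname{Crit}^\alpha(A): MT_\alpha\text{ is critical in }T_\alpha\}.$$
The *SP-rank* $\operatorname{spr}(A)$ is the least $\alpha$ with $\operatorname{Crit}^\alpha(A)=\emptyset$. It always exists [S2, Theorem 5.1].

### Previous results

Rago and Spirito [RS2] showed that every nonzero ordinal is the SP-rank of some almost Dedekind domain, using specially constructed monoid algebras. For integral extensions of a given ring, the best previous results are in their paper [RS1], which we cite with its arXiv numbering.

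* Over a DVR, the rank is a successor ordinal (Proposition 5.9).
* They construct extensions of a DVR of each countable successor rank (Theorem 5.5), with countable maximal spectrum when the residue field is finite (Theorem 5.7).
* Over a Dedekind domain with a countably infinite set of primes, they construct extensions of each nonzero countable rank (Theorem 6.3).

These results do not decide whether uncountable ranks occur in integral extensions, and the constructions do not cover base rings with uncountably many primes.

The realization statements over a DVR also need a correction. They are stated without excluding henselian rings. However, a domain integral over a henselian DVR is local, so if it is almost Dedekind, it is a DVR and has rank $1$. The existence theorem for extensions with prescribed splitting quoted as [RS1, Theorem 2.1] needs an additional hypothesis. We do not use that theorem, and we show that henselian rings are the only exception to the realization statements.

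### New results

If $A$ is integral over $D$ and $P\in\operatorname{Max}(D)$, write $A_P=(D\setminus P)^{-1}A$.

**Theorem A.** *Let $D$ be a Dedekind domain.*

1. *If $A\supseteq D$ is almost Dedekind and integral over $D$, then each $\operatorname{spr}(A_P)$ is a countable successor ordinal, and $\operatorname{spr}(A)=\sup_P\operatorname{spr}(A_P)$.*
2. *Suppose that $D$ is not a henselian DVR. For every function $r$ from $\operatorname{Max}(D)$ to the countable successor ordinals, there is an almost Dedekind domain $A\supseteq D$, integral over $D$, with $\operatorname{spr}(A_P)=r(P)$ for all $P$.*

The new assertion in (1) is countability; for the supremum formula compare [RS1, Proposition 6.1]. No assumption is made on cardinality, characteristic, residue fields or separability.

**Corollary B.** *The SP-ranks of the almost Dedekind integral extensions of a Dedekind domain $D$ are exactly the following.*

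| $D$ | Ranks that occur |
|---|---|
| a henselian DVR | $1$ |
| semilocal, not a henselian DVR | all successor ordinals $\alpha<\omega_1$ |
| $\operatorname{Max}(D)$ countably infinite | all $\alpha$ with $1\le\alpha<\omega_1$ |
| $\operatorname{Max}(D)$ uncountable | all $\alpha$ with $1\le\alpha\le\omega_1$ |

*In particular, an almost Dedekind domain of SP-rank greater than $\omega_1$ is not integral over any Noetherian subring.*

For example, $\mathbb C[t]$ has an integral extension of SP-rank $\omega_1$, while only countable ranks occur over $\mathbb C[t]_{(t)}$.

We can also prescribe the entire chain of critical sets. A *filtered space* is a nonempty compact metrizable totally disconnected space $X$, with a decreasing family of closed subsets $X_\alpha$ indexed by the ordinals, such that:

* $X_0=X$;
* $X_{\alpha+1}$ is nowhere dense in $X_\alpha$;
* $X_\lambda=\bigcap_{\alpha<\lambda}X_\alpha$ for limit ordinals $\lambda$.

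Its *length* is the least $\alpha$ with $X_\alpha=\emptyset$. We say that $A$ *realizes* it if some homeomorphism from $X$ onto $\operatorname{Max}(A)$, with the Zariski topology, carries every $X_\alpha$ onto $\operatorname{Crit}^\alpha(A)$.

**Theorem C.**

1. *Let $V$ be a non-henselian DVR and $X$ a filtered space with $X_1\ne\emptyset$. If $X$ has no isolated points, or if $V$ has finite residue field, then $X$ is realized by an almost Dedekind integral extension of $V$.*
2. *For each prime number $p$, the pairs $(\operatorname{Max}(A),(\operatorname{Crit}^\alpha(A))_\alpha)$ arising from almost Dedekind integral extensions $A$ of $\mathbb Z_{(p)}$ are, up to homeomorphism, exactly the filtered spaces.*

### Method

We identify the critical sets with the iterated sets of discontinuity of the ramification index. This alone does not bound the rank, since the maximal spectrum need not be metrizable. For the bound we lift the ramification index to the absolute Galois group. We then show that every lower semicontinuous $\mathbb N$-valued function on a profinite group has countable rank.

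For realization, we build one tower of quadratic extensions for each prime of $D$. The towers are arranged so that none of them changes the ramification indices produced by another at its own prime.

The encoding of towers by trees comes from [RS1]. The use of semicontinuity and Baire category for critical primes comes from [S2]. Prescribing local behaviour by approximating polynomials is classical; see [K].

## 2. Semicontinuous functions on profinite groups

Let $Z$ be a topological space and $f:Z\to\mathbb N$ a function. Define closed *derived sets* $Z^\alpha=Z^\alpha(f)$ as follows. Put $Z^0=Z$, and let $Z^{\alpha+1}$ be the set of points of $Z^\alpha$ at which $f|_{Z^\alpha}$ is not locally constant. Take intersections at limits. Let $\operatorname{rk}(f)$ be the least $\alpha$ with $Z^\alpha=\emptyset$, if there is one. This is the oscillation rank of [KL], for integer-valued functions.

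If $Z$ is compact and nonempty and the rank exists, then it is a successor ordinal. Recall that $f$ is *lower semicontinuous* (lsc) if every set $\{f\ge n\}$ is open.

**Lemma 2.1.**

(a) *If $\rho:Z'\to Z$ is a continuous open surjection, then $(Z')^\alpha(f\circ\rho)=\rho^{-1}(Z^\alpha(f))$ for all $\alpha$. In particular, $\operatorname{rk}(f\circ\rho)=\operatorname{rk}(f)$.*

(b) *If $f$ is lsc, $W$ is open, and $f\le m$ on $W\cap Z^\alpha$, then $W\cap Z^{\alpha+m+1}=\emptyset$.*

(c) *If $Z$ is compact Hausdorff, $f$ is lsc and $Y\subseteq Z$ is closed, then the points at which $f|_Y$ is locally constant are dense in $Y$.*

*Proof.* (a) For every $Y\subseteq Z$, the map $\rho^{-1}(Y)\to Y$ is continuous and open. So the restriction of $f\circ\rho$ to $\rho^{-1}(Y)$ is locally constant at $z$ if and only if $f|_Y$ is locally constant at $\rho(z)$. Now use induction on $\alpha$.

(b) If $z\in W\cap Z^\alpha$ and $f(z)=m$, then $f$ is constant on the neighbourhood $W\cap\{f\ge m\}\cap Z^\alpha$ of $z$ in $Z^\alpha$. Thus $f\le m-1$ on $W\cap Z^{\alpha+1}$. Iterate.

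(c) A nonempty open subset of $Y$ is a Baire space covered by the closed sets $\{f\le n\}$. It therefore contains a nonempty open subset $O$ of $Y$ on which $f$ is bounded. The set where $f|_O$ attains its maximum is nonempty and open in $Y$, and $f$ is constant there. ∎

An lsc function on a Cantor cube $2^I=\{0,1\}^I$ may depend on uncountably many coordinates. The next lemma, proved by a $\Delta$-system argument, shows that it is nevertheless dominated by one that depends on only countably many.

**Lemma 2.2.** *Let $f:2^I\to\mathbb N$ be lsc. There are a countable set $J\subseteq I$ and an lsc function $g:2^J\to\mathbb N$ with $f\le g\circ\pi$, where $\pi:2^I\to2^J$ is the projection.*

*Proof.* Put $U_n=\{f\ge n\}$. A *condition* is a function $s$ from a finite subset of $I$ to $\{0,1\}$. Write $[s]$ for the basic open set of its extensions to $I$.

For each $n$ and each condition $t$, use Zorn's lemma to choose a family $\mathcal F(n,t)$ of conditions, possibly empty, that is maximal subject to the following:

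* every $s\in\mathcal F(n,t)$ properly extends $t$ and satisfies $[s]\subseteq U_n$;
* the *tails* $\operatorname{dom}s\setminus\operatorname{dom}t$ of distinct members are disjoint.

A countable set supports only countably many conditions. Closing off in $\omega$ steps therefore gives a countable $J\subseteq I$ with this property:

$(*)$ If $\operatorname{dom}t\subseteq J$ and $\mathcal F(n,t)$ is countable, then $\operatorname{dom}s\subseteq J$ for all $s\in\mathcal F(n,t)$.

We claim that $f$ is bounded on every fibre $\pi^{-1}(x)$. Suppose it is unbounded on this fibre, and fix $y_0\in\pi^{-1}(x)$. For each $n>f(y_0)$, choose a condition $s_n$ such that $[s_n]\subseteq U_n$ and $[s_n]$ meets the fibre. Let $t_n$ be the restriction of $s_n$ to $J\cap\operatorname{dom}s_n$, so that $x$ extends $t_n$. Since $y_0\in[t_n]\setminus U_n$, we have $s_n\ne t_n$.

The tail of $s_n$ is thus nonempty and disjoint from $J$. If $\mathcal F(n,t_n)$ were countable, then by $(*)$ we could add $s_n$ to it, contradicting maximality. So $\mathcal F(n,t_n)$ is uncountable.

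A countable set meets the tails of only countably many members of $\mathcal F(n,t_n)$. We can therefore recursively choose $s_n'\in\mathcal F(n,t_n)$, for all $n>f(y_0)$, with tails disjoint from $J$ and from one another. Then $x$ and all the $s_n'$ have a common extension $y\in2^I$. It satisfies $f(y)\ge n$ for every $n$, which is impossible. This proves the claim.

Let $g(x)$ be the maximum of $f$ on $\pi^{-1}(x)$. Then $f\le g\circ\pi$, and $\{g\ge n\}=\pi(U_n)$ is open. ∎

**Theorem 2.3.** *Every lsc function $f:G\to\mathbb N$ on a profinite group has countable rank.*

*Proof.* This is clear for finite $G$. Every infinite profinite group is homeomorphic to a Cantor cube [HR, Theorem 9.15], so we may replace $G$ by $Z=2^I$. Take $J,g,\pi$ from Lemma 2.2, and let $C^\beta\subseteq2^J$ be the derived sets of $g$.

By Lemma 2.1(c), the closed sets $C^\beta$ decrease strictly until they are empty. Since $2^J$ is second countable, $C^\gamma=\emptyset$ for some countable $\gamma$.

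We show by induction that
$$Z^{\omega\cdot\beta}(f)\subseteq\pi^{-1}(C^\beta).$$
The zero and limit cases are immediate. Assume the inclusion for $\beta$, and let $y\in Z^{\omega\cdot\beta}(f)$ with $\pi(y)\notin C^{\beta+1}$. There is an open neighbourhood $O$ of $\pi(y)$ such that $g$ is constant on $O\cap C^\beta$. Hence $f$ is bounded on $\pi^{-1}(O)\cap Z^{\omega\cdot\beta}(f)$. Lemma 2.1(b) gives $y\notin Z^{\omega\cdot\beta+\omega}(f)$, which proves the inclusion for $\beta+1$.

Therefore $\operatorname{rk}(f)\le\omega\cdot\gamma<\omega_1$. ∎

## 3. The upper bound

Let $D$ be a Dedekind domain with fraction field $K$. For an algebraic extension $L/K$, let $\mathcal O_L$ be the integral closure of $D$ in $L$. If $L/K$ is finite, then $\mathcal O_L$ is Dedekind by the Krull–Akizuki theorem. An almost Dedekind integral extension of $D$ is integrally closed, so it equals $\mathcal O_L$ for its fraction field $L$.

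For a prime $P$ of $D$, let $v_P$ be its valuation, with value group $\mathbb Z$. Let $\mathcal M_P(L)$ be the set of primes of $\mathcal O_L$ over $P$. Its elements $M$ correspond bijectively to the extensions $w_M:L^\times\to\mathbb Q$ of $v_P$, and $(\mathcal O_L)_M$ is the valuation ring of $w_M$. Put
$$e_L(M)=[w_M(L^\times):\mathbb Z].$$
Then $\mathcal O_L$ is almost Dedekind if and only if $e_L$ is finite at every prime.

Give $\mathcal M_P(L)$ the topology of the inverse limit of the finite discrete sets $\mathcal M_P(F)$, where $F/K$ runs over the finite subextensions of $L/K$. This space is compact, Hausdorff and totally disconnected. For each $a\in L^\times$, the function $M\mapsto w_M(a)$ is locally constant.

This topology is the Zariski topology. Indeed, the sets $\{M:a\notin M\}$ with $a\in\mathcal O_L$ are open, and by the Chinese remainder theorem each fibre of $\mathcal M_P(L)\to\mathcal M_P(F)$ has this form.

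**Lemma 3.1.** *Let $G=\operatorname{Aut}(\overline K/K)\cong\operatorname{Gal}(K^{\rm sep}/K)$, and let $K\subseteq L\subseteq L'\subseteq\overline K$. There is a continuous open surjection $G\to\mathcal M_P(L)$. The restriction map $\rho:\mathcal M_P(L')\to\mathcal M_P(L)$ is also a continuous open surjection.*

*Proof.* Fix an extension $u$ of $v_P$ to $\overline K$, and define $q_L(g)=(u\circ g)|_L$. This map is continuous. It is surjective by the conjugacy theorem, which says that any two extensions of a valuation to a normal extension are conjugate [EP, §3.2]. Since both spaces are compact Hausdorff, $q_L$ is a quotient map.

Put $\Delta=\{g:u\circ g=u\}$ and $H=\operatorname{Aut}(\overline K/L)$. By the conjugacy theorem over $L$, the fibres of $q_L$ are the double cosets $\Delta gH$. For open $W\subseteq G$, the set $q_L^{-1}(q_L(W))=\Delta WH$ is open. Thus $q_L$ is open.

Finally, $\rho$ is continuous and $q_L=\rho\circ q_{L'}$. So $\rho$ is surjective, and $\rho(U)=q_L(q_{L'}^{-1}(U))$ is open whenever $U$ is. ∎

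**Lemma 3.2.** *Suppose that $A=\mathcal O_L$ is almost Dedekind. Put $Z=\mathcal M_P(L)$ and $e=e_L|_Z$. Then $e$ is lsc, and*
$$\operatorname{Crit}^\alpha(A)\cap Z=Z^\alpha(e)\qquad\text{for all }\alpha.$$

*Proof.* Given $M\in Z$, choose a finite subextension $F_M/K$ containing an element of $w_M$-value $1/e(M)$. Every $N\in Z$ with the same restriction to $F_M$ as $M$ has $e(N)\ge e(M)$. So $e$ is lsc.

We prove the equality by induction, and only the successor step needs an argument. Put $T=T_\alpha$ and $Y=\operatorname{Crit}^\alpha(A)\cap Z$, and let $M\in Y$. We must show that $MT$ is noncritical if and only if $e|_Y$ is locally constant at $M$.

By [S1, Lemma 5.3], the primes of $T$ are exactly the ideals $NT$ with $N\in\operatorname{Crit}^\alpha(A)$. The corresponding localizations are the $A_N$. Thus a nonzero ideal $I$ of $T$ is radical if and only if $IA_N$ equals $A_N$ or $NA_N$ for each such $N$.

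Suppose that $MT$ contains a radical ideal $(a_1,\dots,a_k)$ with all $a_i\neq0$. The function $\mu(N)=\min_i w_N(a_i)$ is constant and positive near $M$ in $Z$. If $N\in Y$ and $\mu(N)>0$, radicality gives $\mu(N)=1/e(N)$. So $e|_Y$ is constant near $M$.

Conversely, suppose that $e|_Y$ is constant near $M$. Choose a finite subextension $F\supseteq F_M$ so large that $e(N)=e(M)$ for every $N\in Y$ over $Q=M\cap\mathcal O_F$. For such $N$, the least $w_N$-value of an element of $Q$ is $1/e(M)=1/e(N)$, so $QA_N=NA_N$. Every other $N\in\operatorname{Crit}^\alpha(A)$ has $QA_N=A_N$. Hence $QT$ is a nonzero finitely generated radical ideal contained in $MT$. ∎

**Proof of Theorem A(1).** Write $A=\mathcal O_L$. Lemma 3.2, applied over $D_P$ and over $D$, gives
$$\operatorname{spr}(A_P)=\operatorname{rk}\big(e_L|_{\mathcal M_P(L)}\big),\qquad \operatorname{spr}(A)=\sup_P\operatorname{spr}(A_P).\tag{1}$$
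By Lemmas 3.1 and 2.1(a), the first ordinal is the rank of an lsc function on the profinite group $G$. It is countable by Theorem 2.3, and it is a successor by compactness. ∎

## 4. Towers of quadratic extensions

In this section the base ring is a Dedekind domain $B$ with fraction field $F$, and the notation of Section 3 refers to $B$. A finite separable extension is *unramified* at a prime or valuation if the ramification index is $1$ and the residue extension is separable.

For a separable quadratic extension, we call a prime of the base:

* *ramified* if the prime above it has ramification index $2$;
* *split* if there are two primes above it;
* *inert* if the prime above it has a separable quadratic residue extension.

**Lemma 4.1.** *Let $S$ be a finite set of primes of $B$, each labelled ramified, split or inert. Suppose that at least one is labelled ramified, and that those labelled inert have finite residue field. Then some separable quadratic extension of $F$ has the prescribed behaviour on $S$. If $\operatorname{char}F=2$, it can be chosen unramified outside $S$.*

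*Proof.* Suppose that $\operatorname{char}F\ne2$. By the Chinese remainder theorem, choose a monic quadratic in $B[t]$ that is Eisenstein at each prime labelled ramified, congruent to $t(t+1)$ modulo each prime labelled split, and separable and irreducible modulo each prime labelled inert. It is irreducible, and a root generates the required extension.

Suppose that $\operatorname{char}F=2$. The approximation lemma for Dedekind domains [Se, Chapter I, §3] gives $c\in F$ such that:

* $v_Q(c)=-1$ at each prime labelled ramified;
* $v_Q(c)>0$ at each prime labelled split;
* $v_Q(c)\geq0$, and $t^2+t+c$ is irreducible modulo $Q$, at each prime labelled inert;
* $v_Q(c)\ge0$ for all $Q\notin S$.

A root of $t^2+t+c$ has value $-1/2$ above each prime labelled ramified. So the polynomial is irreducible and those primes ramify. At every other prime it has separable reduction, and the remaining assertions follow. ∎

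**Proposition 4.2.** *Let $X$ be a filtered space with $X_1\ne\emptyset$, and let $Y$ be the last nonempty $X_\alpha$. Let $\Sigma$ and $\Theta$ be disjoint finite sets of primes of $B$. Let $(U_Q)_{Q\in\Sigma}$ be a partition of $X$ into nonempty clopen sets, at least one of which misses $Y$. Assume that $X$ has no isolated points, or that $B/Q$ is finite for all $Q\in\Sigma$.*

*Then there is a tower $F=F_0\subset F_1\subset\cdots$ of separable quadratic extensions, with union $L$, having the following properties.*

(a) *For $Q\in\Sigma$, the function $e_L$ is finite on $\mathcal M_Q(L)$. There is a homeomorphism $U_Q\to\mathcal M_Q(L)$ that carries $U_Q\cap X_\alpha$ onto the $\alpha$-th derived set of this function, for every $\alpha$.*

(b) *Let $u$ be a valuation of $L$ above a prime $R\notin\Sigma$ of $B$. At most one step $F_{n+1}/F_n$ fails to be unramified at $u$. None fails if $R\in\Theta$ or $\operatorname{char}F=2$.*

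The set $Y$ exists by compactness, and it is nowhere dense in $X$. A partition as in the statement exists whenever $|\Sigma|\ge2$. To see this, take a nonempty clopen set missing $Y$. Its complement contains a non-isolated point, so it is infinite and can be divided into $|\Sigma|-1$ nonempty clopen sets.

*Proof.* **Step 1: a tree of clopen sets.** Enumerate the clopen subsets of $X$ as $W_0,W_1,\dots$. Put $\mathcal C_0=\{U_Q:Q\in\Sigma\}$. Obtain a partition $\mathcal C_{m+1}$ from $\mathcal C_m$ by keeping singletons and cutting every other member into two nonempty clopen sets, subject to two rules.

* If $m=2k$, every member that meets both $W_k$ and its complement is cut along $W_k$.
* If $m$ is odd, some member that meets $Y$ is cut so that one piece misses $Y$.

The second rule can be met because $Y$ is nonempty, closed and nowhere dense.

Call the members of $\mathcal C_m$ the *nodes of depth $m$*. A singleton occurring at several depths counts as a different node at each depth. The parent of a node of depth $m\geq1$ is the member of $\mathcal C_{m-1}$ containing it. The parent of a node of depth $0$ is $X$. By the first rule, the nodes containing a point form a neighbourhood base at that point.

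For a nonempty closed set $U$, put
$$h(U)=\max\{\alpha:U\cap X_\alpha\ne\emptyset\}.$$
The maximum exists by compactness. Write $h(x)=h(\{x\})$. Call a node a *drop* if its $h$-value is smaller than that of its parent.

For every even $m$, some node of depth $m$ misses $Y$ while its parent meets $Y$. Consequently:

$(**)$ For every even $m$ there is a drop of depth $m$ none of whose proper ancestors is a drop.

**Step 2: counting drops.** The $h$-values of the successive nodes containing a point $x$ are nonincreasing. They eventually equal $h(x)$, since $X_{h(x)+1}$ is closed and misses $x$. So the number $d(x)$ of drops containing $x$ is finite.

Choose a node $U\ni x$ with $h(U)=h(x)$. A point $y\in U$ lies in a drop deeper than $U$ exactly when $h(y)<h(x)$. Therefore
$$d(y)=d(x)\iff h(y)=h(x)\qquad(y\in U).\tag{2}$$

We claim that $X^\alpha(d)=X_\alpha$ for all $\alpha$. The zero and limit cases are clear. Assume the claim for $\alpha$, and let $x\in X_\alpha$, with $U$ as above.

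If $h(x)=\alpha$, then $h=\alpha$ on $U\cap X_\alpha$, so $d$ is constant there by (2). If $h(x)>\alpha$, then every neighbourhood of $x$ contains a point $y\in U\cap(X_\alpha\setminus X_{\alpha+1})$, because $X_{\alpha+1}$ is nowhere dense in $X_\alpha$. For this point $d(y)\ne d(x)$ by (2). This proves the claim for $\alpha+1$.

**Step 3: the tower.** We construct $F_n$ recursively, and at time $n$ we assign a node to each prime of $\mathcal O_{F_n}$ over $\Sigma$. At time $0$, the prime $Q$ receives $U_Q$. For the step $F_{n+1}/F_n$, treat a prime carrying a node $U$ as follows.

* If $U$ is a drop that was first assigned at time $n$ or $n-1$, label the prime ramified. The prime above it will carry the same node.
* Otherwise, if $U$ has two children, label the prime split. The two primes above it will receive the two children.
* In the remaining case, label the prime inert. The prime above it will receive the only child of $U$.

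The last case requires an isolated point of $X$, so it occurs only when the residue fields are finite.

Also label as split all primes of $\mathcal O_{F_n}$ that lie over $\Theta$, and all primes not over $\Sigma$ at which $F_n/F$ fails to be unramified. There are finitely many of these, since $F_n/F$ is finite and separable.

A node of depth $m$ with no drop among its proper ancestors is first assigned at time $m$. Apply $(**)$ to the largest even $m\le n$. It shows that some prime is labelled ramified at time $n$. Lemma 4.1 therefore provides $F_{n+1}$. In characteristic $2$ we choose it unramified at all unlabelled primes.

Now let $u$ be as in (b). Once one step fails to be unramified at $u$, the primes defined by $u$ split in all later steps. If $R\in\Theta$, they split in every step. In characteristic $2$, they are always labelled split or left unlabelled. This proves (b).

The nodes carried at time $n$ form a clopen partition $\mathcal P_n$ of $X$, and inclusion of cells corresponds to lying over of primes. All these nodes have depth at least $\lfloor n/3\rfloor$, so the partitions $\mathcal P_n$ separate points. Passing to inverse limits gives a homeomorphism
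$$\varphi:X\cong\varprojlim_n\mathcal P_n\longrightarrow\bigsqcup_{Q\in\Sigma}\mathcal M_Q(L),$$
which sends $U_Q$ onto $\mathcal M_Q(L)$.

Each drop contributes exactly two ramified steps, so $e_L(\varphi(x))=4^{d(x)}$. Assertion (a) follows from Step 2. ∎

**Proof of Theorem C.** (1) Since $V$ is not henselian, its valuation has at least two extensions to some finite separable extension $F$ of its fraction field. Let $B$ be the integral closure of $V$ in $F$. Apply Proposition 4.2 with $\Sigma=\operatorname{Max}(B)$ and $\Theta=\emptyset$. The integral closure of $B$ in $L$ is almost Dedekind, and it realizes $X$ by Lemma 3.2.

(2) An algebraic extension of $\mathbb Q$ has only countably many finite subextensions. So $\operatorname{Max}(A)$ is compact, metrizable and totally disconnected. Lemmas 3.2 and 2.1(c) show that the critical sets make it a filtered space.

Conversely, a filtered space $X$ with $X_1\ne\emptyset$ is realized by (1). Suppose that $X_1=\emptyset$. Let $X'$ be a convergent sequence with its limit, filtered by letting $X'_1$ consist of the limit point. Choose a prime number $q\ne p$, and apply Proposition 4.2 to $X\sqcup X'$ with
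$$B=\mathbb Z,\quad \Sigma=\{(p),(q)\},\quad \Theta=\emptyset,\quad U_{(p)}=X,\quad U_{(q)}=X'.$$
By Lemma 3.2, the integral closure of $\mathbb Z_{(p)}$ in $L$ realizes $X$. ∎

**Example 4.3.** Let $1\le\beta<\omega_1$. The ordinal interval $[0,\omega^\beta]$, filtered by its Cantor–Bendixson derivatives, is a filtered space of length $\beta+1$. Taking the product of each term with the Cantor set gives a filtered space of the same length without isolated points.

## 5. Prescribing the ranks at all primes

We return to the base ring $D$ with fraction field $K$. All fields in this section lie in $K^{\rm sep}$.

Let $u$ be an extension to $K^{\rm sep}$ of a discrete valuation of $K$. For an intermediate field $F$, let $F^u$ be the inertia field of $u$ in $K^{\rm sep}/F$. We use the following standard facts [N, Chapter II, §§7–9].

* $F^u=FK^u$.
* $F^u$ is henselian, has the same value group as $F$, and has separably closed residue field.
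* For finite extensions $K\subseteq F\subseteq F'$, the extension $F'/F$ is unramified at $u$ if and only if $F'\subseteq F^u$.

If the residue characteristic is not $2$, Hensel's lemma shows that every element of value $0$ in $K^u$ is a square. Since its value group is $\mathbb Z$, the field $K^u$ then has exactly one quadratic extension. We use this fact in the manner of Abhyankar's lemma.

**Proof of Theorem A(2).** Suppose first that $D$ is a non-henselian DVR. For rank $1$ take $A=D$. For larger ranks use Theorem C(1) and Example 4.3.

Now suppose that $D$ has at least two primes. Choose a permutation $\sigma$ of $\operatorname{Max}(D)$ without fixed points.

**Step 1: one quadratic field for each prime.** For each prime $P$, choose a separable quadratic extension $E_P/K$ such that:

* $P$ ramifies;
* $\sigma^{-1}(P)$ splits;
* $E_P/K$ is unramified over every prime $R\ne P$ containing $2$.

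Lemma 4.1 gives this directly in characteristic $2$. In other characteristics only finitely many primes contain $2$, and we label those different from $P$ as split.

**Step 2: one tower for each prime.** We choose $L_P\supseteq E_P$ such that $e_{L_P}$ is finite on $\mathcal M_P(L_P)$ and has rank $r(P)$ there.

If $r(P)=1$, take $L_P=E_P$.

If $r(P)>1$, put $F=E_PE_{\sigma(P)}$ and $B=\mathcal O_F$. Let $\Sigma$ be the set of primes of $B$ over $P$. Since $P$ splits in $E_{\sigma(P)}$, we have $|\Sigma|\ge2$. Let $\Theta$ consist of the primes outside $\Sigma$ at which $F/K$ fails to be unramified. If $\operatorname{char}K\ne2$, add to $\Theta$ the primes outside $\Sigma$ that contain $2$. The set $\Theta$ is finite.

Apply Proposition 4.2 to a filtered space of length $r(P)$ without isolated points, and let $L_P$ be the union of the resulting tower. On the clopen set of primes above each $Q\in\Sigma$, the ramification indices over $D$ and over $B$ differ by a constant factor. Their derived sets therefore agree, so $L_P$ has the required property.

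**Step 3: the towers do not interfere.** Fix a prime $R$ of $D$ and an extension $u$ of $v_R$ to $K^{\rm sep}$. Put $\Omega=E_RK^u$. This is a quadratic extension of $K^u$, since $R$ ramifies in $E_R$. We claim that
$$L_P\subseteq\Omega\qquad\text{for all }P\ne R.\tag{3}$$

First, $E_{P'}\subseteq\Omega$ for every prime $P'$. If $2\in R$, this holds because $E_{P'}\subseteq K^u$ for $P'\ne R$. If $2\notin R$, it holds because $\Omega$ is the only quadratic extension of $K^u$. In particular, (3) holds when $r(P)=1$.

Now let $P\ne R$ with $r(P)>1$, and let $F=F_0\subset F_1\subset\cdots$ be the tower defining $L_P$. We have just shown that $F\subseteq\Omega$. If every step is unramified at $u$, then $L_P\subseteq FK^u\subseteq\Omega$.

Otherwise, Proposition 4.2(b) shows that exactly one step fails to be unramified at $u$, that $\operatorname{char}K\ne2$, and that the prime of $B$ defined by $u$ is not in $\Theta$. By the definition of $\Theta$, we have $2\notin R$ and $F\subseteq K^u$. So the chain
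$$K^u=F_0K^u\subseteq F_1K^u\subseteq F_2K^u\subseteq\cdots$$
has exactly one proper step, of degree $2$. Its union is therefore the unique quadratic extension $\Omega$ of $K^u$. This proves (3).

**Step 4: the compositum.** Let $L$ be the compositum of all the fields $L_P$, and put $A=\mathcal O_L$. For $R$ and $u$ as above, (3) and $E_R\subseteq L_R$ give
$$L_R\subseteq L\subseteq L_RK^u=(L_R)^u.$$
Thus $u$ has the same value group on $L$ as on $L_R$. Every element of $\mathcal M_R(L)$ comes from some $u$, so
$$e_L=e_{L_R}\circ\rho\quad\text{on }\mathcal M_R(L),$$
where $\rho:\mathcal M_R(L)\to\mathcal M_R(L_R)$ is the restriction map.

Hence $e_L$ is finite at every prime, and $A$ is almost Dedekind. By Lemma 3.1, $\rho$ is a continuous open surjection. Lemma 2.1(a) and formula (1) now give $\operatorname{spr}(A_R)=r(R)$ for every $R$. ∎

**Proof of Corollary B.** The henselian case was settled in the introduction. In every other case, Theorem A says that the ranks that occur are exactly the suprema of families of countable successor ordinals indexed by $\operatorname{Max}(D)$.

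For a finite index set, these suprema are the countable successor ordinals. For a countably infinite index set, they are the nonzero countable ordinals. For an uncountable index set, they are the nonzero countable ordinals together with $\omega_1$.

Finally, suppose that an almost Dedekind domain $A$ is integral over a Noetherian subring $D_0$. Then $D_0$ is one-dimensional, so its normalization $D$ is Dedekind by Krull–Akizuki. Since $A$ is integrally closed, it contains $D$. Therefore $\operatorname{spr}(A)\le\omega_1$. ∎
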